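# Non-Laplacian growth, polyharmonic functions and rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all second-order elliptic equations with analytic coefficients whose solutions satisfy one-point quadrature identities in every polynomial domain of the plane. They are the equations whose weighted solutions are polyharmonic, and they are parametrized by rational curves. This solves the classification problem of Loutsenko and Yermolayeva and disproves their conjecture that only algebraic Calogero–Moser equations occur. We also classify the equations with such identities in balls in dimensions $d\ge3$. These are of Calogero–Moser type, but their mirrors may be spheres.

## 1. Introduction, flows in non-homogeneous media

Let an incompressible liquid fill a region $\Omega(t)$ of a planar porous medium with permeability $\kappa$ and porosity $\eta$. Its velocity is $-\kappa\nabla P$, the pressure $P$ vanishes on the moving boundary, and the flow is fed by a multipole source at a fixed point $z_1$. For constant $\kappa,\eta$ this is Laplacian growth. The general case is called non-Laplacian or elliptic growth [LY, KMP].

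By the variable-coefficient form of Richardson's conservation laws [R], [LY, §2], a domain grown in an initially empty medium satisfies a quadrature identity
$$\int_\Omega\eta\phi\,dxdy=\hat Q[\phi](z_1)\tag{1}$$
for all regular solutions of
$$\nabla\cdot\kappa\eta\nabla\phi=0.\tag{2}$$
Here $\hat Q$ is a differential operator whose coefficients are the injected fluxes. In a homogeneous medium the resulting simply connected domains are polynomial images of a disc.

The main theorem of Loutsenko and Yermolayeva [LY] (see also [L, HLO]) says that the same domains satisfy (1) in the dihedral media
$$\kappa=(\operatorname{Re}z^s)^{-2m_1}(\operatorname{Im}z^s)^{-2m_2},\qquad\eta=1.\tag{3}$$
They asked for the complete list of second-order elliptic equations with this property. They conjectured that, up to gauge equivalence $L\to aLb$, it consists of the algebraic Calogero–Moser operators $\Delta-u$. These are intertwined with $\Delta$ by polynomial differential operators, and their potentials are rational with poles on hyperplanes [BV], [CFV, Theorem 2.2]. They also extended the conjecture to balls in higher dimensions.

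Further examples were found later: the media $\kappa=y^{2-m}$, $\eta=y^m$ [Lu], and Adler–Moser media and higher-dimensional flows [BLY]. The survey [LY2, §5] describes the classification as unsolved.

We obtain the classification in the plane (Theorems 1 and 2) and for balls in dimensions $d\ge3$ (Theorem 3). Both conjectures turn out to be false.

## 2. Quadrature Identities and Small Domains

Throughout, $L$ is an arbitrary second-order elliptic operator with real analytic coefficients in a domain $U\subset\mathbb R^d$, and $\eta>0$ is an analytic weight. Solutions may be complex valued. The functions $\chi=\eta\phi$ with $L\phi=0$ solve $\mathcal L\chi=0$, where $\mathcal L$ is $\eta L\eta^{-1}$ divided by its coefficient of $\partial_{x_1}^2$.

A *polynomial domain of degree $D$ with centre $z_1$* is the image of $|w|<1$ under a polynomial $z(w)$ of degree $D$ that is univalent near the closed disc and has $z(0)=z_1$. We consider only polynomial domains and balls whose closures lie in $U$. We say that (1) *holds in $\Omega$* if some $\hat Q$ of finite order, evaluated at the centre, makes it true for all solutions defined near $\overline\Omega$. No uniform bound on the order is assumed.

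Every differential operator $S$ can be written uniquely as $S=S'\mathcal L+[S]$, with $[S]$ of degree at most one in $\partial_{x_1}$. Let $\nu(S)$ be the order of $[S]$. It equals the order of $S$ precisely when the principal symbol of $S$ is not divisible by that of $\mathcal L$. In the plane we write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$.

**Lemma 1.** *(a) Identity (1) holds in all balls if and only if $\nu(\Delta^l)\le N$ for some $N$ and all $l$. In that case $\mathcal L$ has principal part $\Delta$, and $\hat Q$ can be taken of order at most $N$.*

*(b) If $d=2$ and (1) holds in all polynomial domains of degree two, then $\nu(\partial^{l+1}\Delta^l)$ and $\nu(\bar\partial^{l+1}\Delta^l)$ are bounded.*

*Proof.* (a) Fix a centre $x^0$. For a multi-index $\beta$ with $\beta_1\le1$, let $\chi_\beta$ be the solution with $\partial^\alpha\chi_\beta(x^0)=\delta_{\alpha\beta}$ whenever $\alpha_1\le1$. By the linear Cauchy–Kovalevskaya theorem, all $\chi_\beta$ exist in a common ball.

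Some order $N$ serves a set of small radii $r$ that is not of measure zero. If $|\beta|>N$, the $N$-jet of $\chi_\beta$ at $x^0$ vanishes. Its integral over the ball of radius $r$ therefore vanishes for these $r$, and by analyticity for all small $r$. By Pizzetti's formula, the Taylor coefficients of this integral in $r$ are positive multiples of $\Delta^l\chi_\beta(x^0)$. Hence all coefficients of order greater than $N$ in all $[\Delta^l]$ vanish at $x^0$.

One value of $N$ serves a set of centres that is not of measure zero. The coefficients are analytic, so they vanish throughout $U$. For $2l>N$ the symbol of $\mathcal L$, a real definite form, divides $(\xi\cdot\xi)^l$. So it equals $\xi\cdot\xi$.

Conversely, let $\nu(\Delta^l)\le N$ for all $l$. A solution with zero $N$-jet at $x^0$ has $\Delta^l\chi(x^0)=0$ for all $l$. By Pizzetti's formula and analyticity in $r$, its integrals over balls centred at $x^0$ vanish. The integral of an arbitrary solution is thus a linear function of its $N$-jet.

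(b) Apply the same argument to
$$\int_{|w|<1}\chi(z_1+rw+qw^2)\,|r+2qw|^2\,dA(w).$$
This is real analytic in $(r,q)\in\mathbb C^2$ near the origin. For $0<2|q|<|r|$ it is the integral of $\chi$ over a domain of degree two. Its Taylor coefficient at $r^{2l+2}\bar q^{\,l+1}$ is
$$\frac{2\,\partial^{2l+1}\bar\partial^l\chi(z_1)}{(2l+1)!\,l!}\int_{|w|<1}|w|^{4l+2}\,dA(w).$$
The coefficient at $\bar r^{\,2l+2}q^{l+1}$ is obtained by interchanging $\partial$ and $\bar\partial$. ∎

## 3. The Main Result

We begin with an example. Take any non-constant polynomial $p(z)$, and put $\zeta=\operatorname{Re}p$, $\kappa=\zeta^{-2}$, $\eta=1$. For every holomorphic $f$ the function
$$\phi=\zeta f'/p'-f\tag{4}$$
solves (2). Indeed, with $G=f'/(p'\zeta)$ one has $\kappa\,\partial\phi=\partial G$ and $\kappa\,\bar\partial\phi=-\bar\partial G$.

These solutions are polynomials in $\bar z$, and we shall see that this yields (1) in all polynomial domains. For instance, if $\kappa=(1+x^2-y^2)^{-2}$ and $r<1$, then
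$$\int_{|z|<r}\phi\,dxdy=\pi r^2\phi(0)+\frac{\pi r^6}{24}(\phi_{xx}-\phi_{yy})(0).$$
This medium is singular on a hyperbola.

To state the general result, let a *curve* be a column $X(z)$ of $2n+1$ linearly independent polynomials, $n\ge0$. For functions $f(z)$ and $g(\bar z)$ form Darboux's determinant [Da]
$$W[f,g]=i^{n+1}\det\begin{pmatrix}f&\cdots&f^{(n)}&g&\cdots&g^{(n)}\\ X&\cdots&X^{(n)}&\bar X&\cdots&\bar X^{(n)}\end{pmatrix}=\sum_{j=0}^n\bigl(W_jf^{(j)}+\overline{W_j}\,g^{(j)}\bigr).\tag{5}$$
Let $\rho(x,y)$ be a nonzero real rational function. Call $(X,\rho)$ *admissible* if every $\rho W_j$ is a polynomial in $\bar z$ with coefficients rational in $z$. Any nonzero real polynomial $\rho$ qualifies.

**Theorem 1.** *For an operator $L$ and a weight $\eta$ in a planar domain, the following are equivalent.*

1. *Identity (1) holds in all polynomial domains.*
2. *It holds in all polynomial domains of degree at most two.*
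3. *There is an $N$ such that $\Delta^N(\eta\phi)=0$ for all local solutions of $L\phi=0$.*
4. *For some admissible pair $(X,\rho)$, the products $\eta\phi$ are, near a generic point, exactly the functions $\rho W[f,g]$.*

*Every admissible pair arises from such an equation. If $N$ is the least integer in condition 3, then in a domain of degree $D$ one can take $\hat Q$ without mixed derivatives and of order at most $DN-1$. No smaller order is possible unless $z_1$ lies in a fixed finite set.*

Degree two cannot be lowered to one. The Helmholtz equation has a mean value identity in every disc but violates condition 3.

Next we single out the porous medium equations (2). Put
$$\omega=\sqrt{\kappa\eta},\qquad\zeta=\sqrt{\eta/\kappa},\qquad u=\Delta\omega/\omega,$$
so that $\mathcal L=\zeta(\Delta-u)\zeta^{-1}$. The potential $u$ is a gauge invariant.

Let $\langle\,,\rangle$ be a real nondegenerate symmetric form of any signature, extended bilinearly to $\mathbb C^{2n+1}$. A curve is *totally isotropic* if $\langle X^{(j)},X^{(j)}\rangle=0$ for $j<n$. For such a curve set
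$$\tau=\det\bigl[\langle X^{(i)},\bar X^{(j)}\rangle\bigr]_{0\le i,j<n},$$
with $\tau=1$ if $n=0$. Let $\Phi$ be the vector orthogonal to all $X^{(j)},\bar X^{(j)}$ with $j<n$, normalized by $\langle\Phi,\Phi\rangle=1$. It is unique up to sign. For a positive definite form, the maps $\Phi$ are Calabi's minimal two-spheres [Ca, Do].

**Theorem 2.** *Identity (1) holds for equation (2) in all polynomial domains if and only if, for some totally isotropic curve,*
$$\Delta\omega+(\Delta\log\tau)\,\omega=0\quad\text{and}\quad\zeta\Phi\ \text{is polynomial in }x,y.\tag{6}$$
*In that case $\zeta$ is a polynomial and $N=1+\deg_{\bar z}\zeta$.*

Thus every such medium is obtained by choosing a curve, a positive solution $\omega$ and a common denominator $\zeta$ of $\Phi$, and setting $\kappa=\omega/\zeta$, $\eta=\omega\zeta$. The solutions $\omega$ are given explicitly by (5). For the media (3) we recover the order $D(s(m_1+m_2)+1)-1$ of [LY]. The examples from [Lu] quoted above have $n=0$.

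The first example is a conformal pull-back of $\kappa=x^{-2}$, so one might try to repair the conjecture by allowing conformal changes of variable. The medium
$$\eta=x,\qquad\kappa=x/\theta^2,\qquad\theta=x^3+x^2+y^2+1,\qquad x>0,\tag{7}$$
rules this out.

**Corollary.** *The conjecture of [LY] is false. The medium $\kappa=(1+x^2-y^2)^{-2}$, $\eta=1$ and the medium (7) both satisfy (1) in all polynomial domains. Neither is gauge equivalent to an algebraic Calogero–Moser equation. For (7) this remains so after any local conformal change of variable.*

## 4. Explicit solutions and rational curves

This section collects what we need from the cascade method. The ideas are classical and are due to Laplace, Darboux and Goursat [Da, G]. Related rational potentials were constructed by Moutard transformations in [TT].

We treat $z,\bar z$ as independent variables in a small bidisc and rescale $\mathcal L$ to
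$$\mathcal L=\partial\bar\partial+A\partial+B\bar\partial+C.\tag{8}$$
It is real when $B=\bar A$ and $C=\bar C$. Let $K$ be the field of meromorphic functions of $z$.

Call $T=\sum_{j=0}^nt_j(z,\bar z)\partial^j$, with meromorphic coefficients and $t_n\not\equiv0$, a *solving operator* if $\mathcal LTf=0$ for all $f(z)$. Its leading coefficient satisfies $(\bar\partial+A)t_n=0$.

**Lemma 2.** *Let $\Psi=e^{kz}\sum_{j\ge0}a_jk^{-j}$ be a nonzero formal solution of (8) whose coefficients span a space of finite dimension $p$ over $K$. Then there is a solving operator of order less than $p$.*

*Proof.* We may assume $a_0\ne0$, and then $(\bar\partial+A)a_0=0$. Write $\mathcal L=(\partial+B)(\bar\partial+A)-h$. If $h\equiv0$, take $T=a_0$.

Otherwise $\Psi_1=(\bar\partial+A)\Psi$ satisfies $(\partial+B)\Psi_1=h\Psi$. It is therefore a nonzero formal solution of
$$\mathcal L_1=h(\bar\partial+A)h^{-1}(\partial+B)-h.$$
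The map $\bar\partial+A$ is $K$-linear and kills $a_0$, so the coefficients of $\Psi_1$ span a space of dimension less than $p$. By induction $\mathcal L_1$ has a solving operator $T_1$ of order less than $p-1$. Take $T=h^{-1}(\partial+B)T_1$. ∎

Let $T$ be a solving operator of minimal order $n$. Lemma 2, applied to $k^{-n}Te^{kz}$, shows that $t_0,\dots,t_n$ are independent over $K$. Cancelling leading terms one at a time shows that every solving operator is $T\circ M$ with $M\in K[\partial]$. Consequently a solving operator is minimal exactly when its coefficients are independent over $K$. It is then unique up to $T\to T\circ\mu(z)$.

**Lemma 3.** *Let $T$ be a solving operator of order $n$ for a real $\mathcal L$. Fix a point where $T$ is regular and $t_n\ne0$. Near it, every solution is of the form $\chi=Tf+\bar Tg$. The $n$-jets of $f$ and $g$ at the point determine this representation, and they are subject only to the equation $Tf+\bar Tg=\chi$ at that point.*

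*Proof.* Choose jets satisfying this equation at $(z_0,\bar z_0)$. On the line $\bar z=\bar z_0$, the relation $Tf+\bar Tg=\chi$ is a linear ODE of order $n$ for $f$ that involves only the jet of $g$. It has exactly one solution with the chosen $n$-jet. The line $z=z_0$ determines $g$ in the same way. The solutions $\chi$ and $Tf+\bar Tg$ now agree on both characteristics. They coincide by uniqueness in the Goursat problem [V]. ∎

For a curve $X$, let $E_j$ be the span of $X,\dots,X^{(j)}$.

**Lemma 4.** *For every curve, $W_n\not\equiv0$ and $\deg_{\bar z}W_j\le\deg_{\bar z}W_n$. For every nonzero real rational $\rho$, the operator $T=\rho\sum W_j\partial^j$ is solving for a unique operator (8), which is real and has rational coefficients.*

*Proof.* A fixed subspace $\Lambda\subset\mathbb C^{2n+1}$ of dimension $n+1$ is transversal to $E_{n-1}(z)$ for generic $z$. Indeed, the $n$ components of $X$ modulo $\Lambda$ are independent, so their Wronskian is nonzero. Taking $\Lambda=\bar E_n(\bar z)$ gives $W_n\not\equiv0$.

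The identity $W[X,\bar X]=0$ shows that $\sum_j(W_j/W_n)X^{(j)}\in\bar E_n(\bar z)$. Take for $\Lambda$ the limit of $\bar E_n(\bar z)$ as $\bar z\to\infty$. Transversality then shows that the ratios $W_j/W_n$ stay bounded, which gives the inequality of degrees.

Finally, $W,\partial W,\bar\partial W,\partial\bar\partial W$ are linear forms in the $2n+4$ quantities $f^{(j)},g^{(j)}$, $j\le n+1$. They vanish on the $2n+1$ independent jets of the pairs $(X_i,\bar X_i)$, so they lie in a three-dimensional space. The first three are independent where $W_n\ne0$, so the fourth is a unique combination of them. This equation is real by uniqueness. Conjugating it by $\rho$ gives (8). ∎

## 5. Proof of the main result

**Proof of Theorem 1.** The implication 1⇒2 is trivial.

*2⇒3.* Let $N$ bound all the orders in Lemma 1, and suppose $[\Delta^N]\ne0$. The principal symbol of $[\Delta^N]$ is not divisible by that of $\partial\bar\partial$. The same is then true for one of the operators $\partial^{N+1}[\Delta^N]$ and $\bar\partial^{N+1}[\Delta^N]$. Hence $\nu(\partial^{N+1}\Delta^N)$ or $\nu(\bar\partial^{N+1}\Delta^N)$ is at least $N+1$, a contradiction. So $[\Delta^N]=0$, which is equivalent to condition 3.

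*3⇒1.* By Lemma 1(a), $\mathcal L$ has the form (8). Put $p(w)=z(w)-z_1$ and
$$M_{ab}=\int_\Omega(z-z_1)^a(\bar z-\bar z_1)^b\,dxdy=\int_{|w|<1}p^ap'\,\overline{p^bp'}\,dA(w).$$
The lowest and highest powers of $w$ in $p^ap'$ are $w^a$ and $w^{D(a+1)-1}$. Therefore $M_{ab}=0$ if $a\ge D(b+1)$ or $b\ge D(a+1)$, while $M_{DN-1,N-1}\ne0$.

In a simply connected neighbourhood of $\overline\Omega$, a solution of $\Delta^N\chi=0$ has the form $\sum_{j<N}\bigl(\bar z^jf_j(z)+z^jg_j(\bar z)\bigr)$ [V]. Approximating $f_j$ and $g_j$ by polynomials gives
$$\int_\Omega\chi\,dxdy=\sum_{\min(a,b)<N}\frac{M_{ab}}{a!\,b!}\,\partial^a\bar\partial^b\chi(z_1).\tag{9}$$
Only terms with $a,b\le DN-1$ occur. Equation (8) reduces $\partial^a\bar\partial^b\chi$ to pure derivatives of order at most $\max(a,b)$. This proves (1) with the stated order.

*3⇒4.* Construct a nonzero formal solution $\Psi=e^{kz}\sum a_jk^{-j}$ from
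$$(\bar\partial+A)a_0=0,\qquad(\bar\partial+A)a_{j+1}=-\mathcal La_j.$$
Since $[\Delta^N]=0$, we have $\partial^N\bar\partial^N\Psi=0$. The operator $\partial$ is injective on such series, so every $a_j$ is a polynomial in $\bar z$ of degree less than $N$. By Lemma 2 a solving operator exists. Let $T$ be a minimal one, of order $n$. The same reasoning applied to $Te^{kz}$ shows that its coefficients are polynomials in $\bar z$ of degree less than $N$.

By Lemma 3, near a generic point the pairs with $Tf+\bar Tg=0$ form a space of dimension $2n+1$. It is invariant under $(f,g)\to(\bar g,\bar f)$, so it has a basis $(X_i,\bar X_i)$. The jets of this basis span the hyperplane $Tf+\bar Tg=0$. Hence
$$Tf+\bar Tg=\rho W[f,g]$$
with real $\rho$. The $X_i$ are linearly independent, because $\bar Tg=0$ forces $g=0$ by independence of the $\bar t_j$.

It remains to make $X$ polynomial and $\rho$ rational. The vector
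$$Y=TX=-\bar T\bar X$$
is a polynomial of degree less than $N$ in each of $z$ and $\bar z$. Since the $t_j$ are independent over $K$, the coefficients of the powers of $\bar z$ in $Y$ span $E_n$ over $K$. Thus $E_n$ has a basis of rational vectors.

For $1\le j\le n$, the space $E_{j-1}$ is the kernel of the $K$-linear map $E_j\to K^{2n+1}/E_j$, $v\mapsto v'$. So $E_{j-1}$ has a rational basis whenever $E_j$ does. Descending to $E_0$, we find that $X$ is a scalar function $\mu(z)$ times a polynomial vector. After replacing $T$ by $T\circ\mu$, the vector $X$ is polynomial. The relation $Y=\sum t_jX^{(j)}$ now shows that the $t_j=\rho W_j$ are rational in $z$ and polynomial in $\bar z$. Hence $(X,\rho)$ is admissible.

*4⇒3.* By Lemmas 3 and 4, each admissible pair defines an equation with general solution $\rho W[f,g]$. This solution is annihilated by $\Delta^N$ for $N=1+\deg_{\bar z}t_n$, where $t_n=\rho W_n$. So $[\Delta^N]$ vanishes on an open set, and hence on $U$. This $N$ is the least possible, since condition 3 forces $\deg_{\bar z}t_n<N$.

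*Exactness of the order.* Exclude the finitely many $z_1$ that are poles of the $t_j$ or zeros of the rational function $\bar\partial^{N-1}t_n$ of $z$. Choose a polynomial $f$ vanishing to order exactly $n+DN-1$ at $z_1$, and to high order at the poles of the $t_j$. Then $\chi=Tf$ is a polynomial solution divisible by $(z-z_1)^{DN-1}$. All its derivatives of order less than $DN-1$ vanish at $z_1$. Yet in (9) exactly one term survives, with $a=DN-1$ and $b=N-1$, and it is nonzero. ∎

**Proof of Theorem 2.** Let $X$ be totally isotropic. Differentiation gives $\langle X^{(i)},X^{(j)}\rangle=0$ for $i+j<2n$, while for $i+j=2n$ these products equal $\pm\langle X^{(n)},X^{(n)}\rangle$. So the Gram determinant of $X,\dots,X^{(2n)}$ is $\pm\langle X^{(n)},X^{(n)}\rangle^{2n+1}$. It is also a nonzero constant times the square of the Wronskian. Therefore $\langle X^{(n)},X^{(n)}\rangle=\mu^{-2}$ with $\mu(z)$ rational. Also $E_n=E_{n-1}^\perp$, and $\tau\not\equiv0$ because $E_{n-1}\cap\bar E_n=0$ generically.

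Put $T_0=\sum(W_j/W_n)\partial^j$. The relation $W_nT_0X+\overline{W_nT_0X}=0$ places $T_0X$ in $E_n\cap\bar E_n$, so $\Phi=\mu T_0X$. Since $\bar\Phi=\pm\Phi$, the same relation shows that $\rho_0=c\mu/W_n$ is real for $c=1$ or $c=i$.

The equation solved by $\rho_0W$ has $t_n=c\mu(z)$. Hence it has no first-order terms, and $C=-\bar\partial(t_{n-1}/t_n)$. Cramer's rule applied to $\langle T_0X,\bar X^{(j)}\rangle=0$, $j<n$, gives $t_{n-1}/t_n=-\partial\log\tau$. So this equation is $(\Delta+\Delta\log\tau)\psi=0$.

If (6) holds, then $\eta\phi=\zeta\rho_0W$. The coefficients $\zeta\rho_0W_j$ are the coordinates of the polynomial vector $c\zeta\Phi$ in the basis $X^{(j)}(z)$. Thus $(X,\zeta\rho_0)$ is admissible, and Theorem 1 applies.

Conversely, assume (1), and take $T,X,Y$ from the proof of 3⇒4. The operator $\zeta^{-1}T$ is solving for $\Delta-u$, so $t_n/\zeta$ depends on $z$ alone. Hence $\zeta$ is a polynomial in $\bar z$ of degree $N-1$. Being real, it is a polynomial in both variables. The components of $F=Y/\zeta=-\bar F$ are linearly independent solutions of $(\Delta-u)\psi=0$.

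For a generic point $p'=(z',\bar z')$, let $\ell$ be the covector that annihilates $E_{n-1}(z')+\bar E_{n-1}(\bar z')$ and has $\ell(F(p'))=1$. Since $t_n/\zeta$ depends on $z$ alone, the solution $\ell(F)$ equals $1$ on both characteristics through $p'$. It is therefore the Riemann function $\mathcal R(p,p')$. For a real self-adjoint operator this function is real and symmetric in $p,p'$ [V]. By independence of the components of $F$,
$$\mathcal R(p,p')=\langle F(p),F(p')\rangle$$
for a constant real symmetric form, and $\ell=\langle\,\cdot\,,F(p')\rangle$.

As $\bar z'$ varies, $F(p')$ spans $E_n(z')$. So $E_{n-1}\perp E_n$, and $X$ is totally isotropic. From $\langle F,F\rangle=1$ we get $\langle X^{(n)},X^{(n)}\rangle\not\equiv0$, and the Gram determinant shows that the form is nondegenerate. Thus $F=\pm\Phi$, so $\zeta\Phi=\pm Y$ is polynomial. The computation of $C$ above gives $u=-\Delta\log\tau$. ∎

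**Proof of the Corollary.** By Lemma 3, condition 3 holds whenever there is a solving operator with coefficients polynomial in $\bar z$. For the first medium, (4) provides one. Its potential $8(x^2+y^2)/(1+x^2-y^2)^2$ has poles on an irreducible conic, so it is not a Calogero–Moser potential.

For (7), $u=-2\Delta\log\theta$, and $\mathcal L$ is proportional to $\theta\Delta-2\nabla\theta\cdot\nabla+\Delta\theta$. This operator annihilates $2\theta_{zz}=3x$. Substitution then shows that
$$T=\theta\,\partial^2-2\theta_z\partial+2\theta_{zz}$$
is solving, so (1) holds. The coefficients have degrees $3,2,1$ in $\bar z$, so $T$ is minimal. Both $T[i]=3ix$ and $T[z+\tfrac23]=iy(3x+2)$ are imaginary. Hence $1$ and $z$ lie in the complex span of the $X_i$.

Suppose that a substitution $z=z(w)$ and a gauge transformation produce an algebraic Calogero–Moser equation. By the symmetry $y\to-y$ we may take $z(w)$ holomorphic. In a suitable gauge the new equation satisfies condition 3, since its polynomial intertwiner provides a solving operator.

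By uniqueness of the minimal solving operator, ratios of elements of the span of the $X_i$ are preserved by both transformations. The proof of 3⇒4 shows that they are rational in $w$. So $z(w)$ is rational.

The new potential $|z'(w)|^2u$ has poles on the preimage of the complex curve $\theta=0$. That preimage must therefore consist of lines. Any one of them gives a non-constant rational parametrization of $\theta=0$. This is impossible, because $\theta=0$ is a smooth cubic and has genus one. ∎

## 6. Generalization to Higher Dimensions

Let $d\ge3$. A *mirror* is the zero set in $\mathbb C^d$ of
$$\sigma=a\,x\cdot x+b\cdot x+c,\qquad b\cdot b-4ac=1,$$
with complex coefficients. It is a non-isotropic hyperplane or a sphere of radius $R=1/(2a)$. For finitely many distinct mirrors, positive integers $m_i$ and a constant $\lambda$, put
$$u=\lambda+\sum_i\frac{m_i(m_i+1)}{\sigma_i^2}.\tag{10}$$

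Near a hyperplane, let $s=\sigma$, let $y$ be the orthogonal projection onto it, and put $v=u$. Near a sphere with centre $x^0$, write $x=x^0+Re^sy$ with $y\cdot y=1$, and put $v=R^2e^{2s}u$. In this case $\sigma=Re^s\sinh s$. In both cases $\Delta-u$ is gauge equivalent to
$$\mathcal H=\partial_s^2+\Delta_y-v,\qquad v=\frac{m(m+1)}{s^2}+\sum_{l\ge0}v_l(y)s^l,\tag{11}$$
where $\Delta_y$ is the Laplacian in $y$ plus a constant. The *locus condition* at this mirror is
$$v_1=v_3=\dots=v_{2m-1}=0.$$
When all mirrors are hyperplanes, these are the locus equations of [CFV], which characterize the algebraic Calogero–Moser operators.

**Theorem 3.** *Let $d\ge3$. Identity (1) holds in all balls if and only if $\mathcal L=\zeta(\Delta-u)\zeta^{-1}$, where $u$ has the form (10) and satisfies the locus condition at every mirror, and $\zeta$ is a polynomial divisible by $\prod\sigma_i^{m_i}$. The order of $\hat Q$ need not exceed the degree of $\zeta$ on a generic isotropic line.*

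For example, let $d=2m+2$. The everywhere regular medium $\kappa=(1+|x|^2)^{2-d}$, $\eta=1$ has $u=m(m+1)/\sigma^2$ with $\sigma=i(1+x\cdot x)/2$. Here $v$ is even in $s$, so the theorem applies.

In any dimension, take a finite reflection group in $\mathbb R^{d+1}$ with unit positive roots $\alpha$ and invariant multiplicities. Put $\lambda=0$ and $\sigma_\alpha=\alpha\cdot\bigl(x,(x\cdot x-1)/2\bigr)$. Under stereographic projection the reflections become the inversions $s\to-s$. They preserve $\sigma_\alpha^2u$, so $v$ is again even. If the group has rank $d+1$, the mirrors have no common point, even at infinity. No Möbius transformation then makes them all hyperplanes. Thus the higher-dimensional conjecture of [LY] fails as well.

The proof of Theorem 3 adapts three devices from the theory of hyperplane configurations: the zero-residue argument of [BV], the sign argument of [DG] and [CFV, Theorem 2.2], and Chalykh's invariant space [Ch], [CFV, §3].

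*Proof.* By Lemma 1 we may take $\mathcal L=\Delta+2B\cdot\nabla+C$. We must decide when $\nu(\Delta^l)\le N$ for all $l$.

*Step 1: formal solutions.* For isotropic $\xi\ne0$, that is $\xi\cdot\xi=0$, put $\partial_\xi=\xi\cdot\nabla$. Formal solutions $\Psi=e^{k\xi\cdot x}\sum_{j\ge0}a_jk^{-j}$ are obtained locally from $2(\partial_\xi+B\cdot\xi)a_j=-\mathcal La_{j-1}$. The coefficient of $k^qe^{k\xi\cdot x}$ in $\Delta^l\Psi=[\Delta^l]\Psi$ is
$$\sum_j\binom l{q+j}\Delta^{l-q-j}(2\partial_\xi)^{q+j}a_j.$$
If $\nu(\Delta^l)\le N$ for all $l$, take $q=N+1$ and $l=N+1,N+2,\dots$ in turn. This gives
$$\partial_\xi^{N+j+1}a_j=0,\qquad j\ge0.\tag{12}$$

Conversely, suppose that for generic $(x,\xi)$ some formal solution with $a_0(x)\ne0$ satisfies (12). Then $[\Delta^l]\Psi$ has degree at most $N$ in $k$. If $[\Delta^l]$ had order greater than $N$, its principal symbol would vanish on the isotropic cone, which is impossible.

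In Steps 2–5 we assume the bound on $\nu$, and hence (12).

*Step 2: the first-order terms.* By (12) with $j=0$,
$$G(x,\xi,t)=\exp\Bigl(-\int_0^tB(x+t'\xi)\cdot\xi\,dt'\Bigr)$$
is a polynomial in $t$ of degree at most $N$. For a curve $\xi_\epsilon$ in the isotropic cone with $\xi_0=\xi$,
$$B(x+t\xi)\cdot\xi_\epsilon=-(G_t/G)(x+t\xi-t\xi_\epsilon,\ \xi_\epsilon,\ t).$$
All derivatives of the right side in $\epsilon$ at $0$ are rational in $t$. Since $d\ge3$, the Taylor coefficients of such curves span $\mathbb C^d$. So $B$ is rational on isotropic lines. There is a basis of isotropic vectors, and a holomorphic function that is rational in each variable separately is rational [BM, Ch. IX]. Thus $B$ is rational.

The identity $(\partial_\xi-B\cdot\xi)^{N+1}1=0$ now holds on all of $\mathbb C^d$. So on every isotropic line not contained in the polar set, $-B\cdot\xi$ is the logarithmic derivative of a polynomial. Consider lines transversal to an irreducible polar component $\sigma=0$. They show that the pole is simple, with polar part $-n_\sigma\nabla\sigma/\sigma$ for a positive integer $n_\sigma$.

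Put $\zeta=\prod\sigma^{n_\sigma}$. The vector $B+\nabla\log\zeta$ is polynomial, and its product with $\xi$ tends to zero along generic lines of direction $\xi$. It therefore vanishes, and $\mathcal L=\zeta(\Delta-u)\zeta^{-1}$.

*Step 3: rationality and growth of $u$.* Write $a_j=\zeta c_j$, where
$$c_0=1,\qquad2\partial_\xi c_{j+1}=(u-\Delta)c_j.\tag{13}$$
The function $\zeta^2u=2(\zeta\partial_\xi a_1-a_1\partial_\xi\zeta)$ is a polynomial of bounded degree on isotropic lines, so it is a polynomial. Hence $u$ is rational, and the bound on $\nu$ holds on all of $\mathbb C^d$. By (12), the $\zeta c_j$ extend holomorphically to a tube of parallel lines around any isotropic line not contained in $\zeta=0$.

Suppose $u(x+t\xi)$ has degree $p\ge1$ in $t$ for generic $x$. Differentiation in $x$ does not raise such degrees, so by (13) $c_j$ has degree $j(p+1)$. This contradicts (12) for large $j$. Thus $u$ is bounded at infinity on generic isotropic lines.

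*Step 4: the poles.* Let $u$ have a pole of order $p$ along an irreducible hypersurface. Work at a generic point of it, with $\xi$ transversal. The pole orders of the $c_j$ are bounded by the order of vanishing of $\zeta$. Since $u=2\partial_\xi c_1$, we have $p\ge2$.

If $p>2$, or if the normal is isotropic, then $uc_j$ is more singular than $\Delta c_j$. In that case $c_j$ has a pole of order $j(p-1)$, which is unbounded. Hence there is a local defining function $s$ with $\nabla s\cdot\nabla s=1$, and
$$u=\gamma(s^{-2}+\beta s^{-1})+O(1).$$
By (13), the coefficient of $s^{-j}$ in $c_j$ is a nonzero multiple of $\prod_{i<j}(\gamma-i(i+1))$. So we may take $\gamma=m(m+1)$ with an integer $m\ge1$. Then $c_m$ has a pole of order exactly $m$, and $s^m$ divides $\zeta$. No $c_j$ has a pole of higher order, since $\Delta-u$ raises a pole of order $m$ by at most one.

The residue of $u=2\partial_\xi c_1$ along each transversal isotropic line vanishes. This reads $\partial_\xi^2s=\beta(\partial_\xi s)^2$ on $s=0$. So $\operatorname{Hess}s-\beta\,ds^2$ is a multiple of the Euclidean form. Evaluating on $\nabla s$ shows that the factor is $-\beta$. Hence $d(\nabla s)=-\beta\,dx$ along the hypersurface.

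The hypersurface has dimension at least two, so $d\beta\wedge dx=0$ makes $\beta$ constant on it. It is therefore a mirror, with $\sigma=s-\beta s^2/2$, and $u-m(m+1)/\sigma^2$ has no pole along it. Subtracting all such terms from $u$ leaves a polynomial that is bounded on generic isotropic lines, hence a constant. This proves (10) and the divisibility of $\zeta$.

*Step 5: necessity of the locus condition.* Pass to the gauge (11), and let $\varphi=\xi\cdot x$, with $\varphi_s\ne0$ on the mirror. Expand the formal solution as $\sum_{i\ge0}\psi_is^{i-m}$. Each $\psi_i$ is $e^{k\varphi(0,y)}$ times a Laurent series in $1/k$, and $\psi_0\ne0$ by Step 4. The equation becomes
$$i(i-2m-1)\psi_i=-\Delta_y\psi_{i-2}+\sum_{l\ge0}v_l\psi_{i-2-l}.\tag{14}$$
Since $\nabla\varphi$ is isotropic, $-\Delta_y$ multiplies the leading term of such a series by $k^2\varphi_s^2$.

Suppose that $v_{2p-1}$, with $p\le m$, is the first nonzero odd coefficient. Use (14) to express its right side at $i=2m+1$ through $\psi_0$, as a sum over chains of indices from $0$ to $2m+1$. Each contributing chain has an odd step of length at least $2p+1$, and so contains at most $m-p$ factors $-\Delta_y$.

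A chain with exactly $m-p$ such factors multiplies the leading term of $\psi_0$ by $v_{2p-1}(k\varphi_s)^{2(m-p)}$ and divides it by $m-p$ negative numbers $i(i-2m-1)$. These contributions all have the same sign and cannot cancel. But the left side of (14) vanishes at $i=2m+1$, a contradiction.

*Step 6: sufficiency.* Assume the conditions of the theorem. We first show that formal solutions continue across a mirror with poles of order at most $m$.

Let $\mathcal O$ be the space of holomorphic functions on a small box made of discs in lines of direction $\xi$ crossing the mirror. Let $\mathcal V$ consist of the series $e^{k\varphi}\sum_{j\ge j_0}b_jk^{-j}$ with $b_j\in s^{-m}\mathcal O$ whose expansions in $s$ have
$$\psi_1=\psi_3=\dots=\psi_{2m-1}=0.$$
The computation leading to (14), together with the locus condition, gives $\mathcal H\mathcal V\subset\mathcal V$.

We have $e^{-k\varphi}\mathcal He^{k\varphi}=k\mathcal T+\mathcal H$, where $\mathcal T$ is a first-order operator along the lines. The space $I$ of leading coefficients of elements of $\mathcal V$, together with zero, satisfies
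$$s^m\mathcal O\subset I\subset s^{-m}\mathcal O,\qquad\mathcal TI\subset I.$$
Since $\mathcal T$ raises the order of every pole, $I\subset\mathcal O$. Solving an ODE along the lines gives $\mathcal T^m(s^m\mathcal O)=\mathcal O$. Hence $I=\mathcal O$.

Given $b_0\in\mathcal O$ with $\mathcal Tb_0=0$, choose $\Psi\in\mathcal V$ with leading term $b_0$. If $\mathcal H\Psi$ has leading term $gk^{-j}$, then $g\in\mathcal O$. We remove this term by adding an element of $\mathcal V$ with leading term $bk^{-j-1}$, where $\mathcal Tb=-g$. Iteration gives a formal solution with coefficients in $s^{-m}\mathcal O$. Every formal solution is a series in $1/k$ of solutions of this kind, which proves the claim.

Now take a generic isotropic line $x+t\xi$. On it the $\sigma_i$ are non-constant linear functions of $t$ with distinct zeros. By the claim, the solutions $c_j$ of (13) are meromorphic in a tube around the line, and the $\zeta c_j$ are holomorphic there. As $t\to\infty$, $u$ is bounded in the tube. So (13) and Cauchy's estimates give $c_j=O(|t|^j)$ in every thinner tube.

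If $N$ is the degree of $\zeta$ on generic isotropic lines, then $\zeta c_j$ is a polynomial in $t$ of degree at most $N+j$. This is (12). Step 1 and Lemma 1 complete the proof. ∎

## 7. Conclusion

In the plane, quadrature identities in polynomial domains are equivalent to polyharmonicity of $\eta\phi$, and domains of degree two already detect this. The equations are parametrized by rational curves, and the porous media by totally isotropic ones. Algebraic Calogero–Moser operators, which are solvable at every energy, form a proper subclass. The quadrature identities involve only the zero energy level.

For $d\ge3$ the Calogero–Moser form of the potential is forced, once spherical mirrors and a constant term are allowed. As in the hyperplane case, Theorem 3 describes the configurations by their locus equations, and we have not listed all solutions of these equations. Nor have we classified the larger family of planar equations for which (1) is required only in discs.
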